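# Rigorous bounds from series expansions for random sequential adsorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the time-series coefficients of lattice random sequential adsorption (RSA) are, up to sign, the moments of a nonnegative integer-valued random variable. The jamming coverage is the probability that this variable is nonzero. It follows that the first $m$ coefficients bound the coverage $\theta(t)$ from above and below at all times, with a gap that decreases geometrically in $m$. Applying the bounds to the four series of Gan and Wang [J. Chem. Phys. **108**, 3010 (1998)], we replace their extrapolated jamming coverages by proved intervals. For monomers with nearest-neighbor exclusion on the hexagonal lattice, $0.37913935<\theta_\infty<0.37913972$.

PACS number(s): 05.50.+q, 05.20.-y, 02.50.-r

## I. Introduction

In random sequential adsorption [1], particles arrive at random positions and stick permanently unless they conflict with earlier particles. The coverage $\theta(t)$ rises to a jamming value $\theta_\infty$, which is not known exactly for the usual two-dimensional lattices.

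The best numerical values come from expansions in powers of $t$ [2–6]. Gan and Wang [5] obtained between 18 and 24 terms for four models, and to our knowledge these are still the longest series. They estimated $\theta_\infty$ by changing variables and tuning a free parameter until different Padé approximants cross. The resulting error bars are heuristic. Wang's review [6] calls it the fundamental question whether the series can yield a good approximation at all times, and notes that there is no rigorous proof. Caser and Hilhorst [7] expanded the jamming coverage directly, with modest accuracy. Ritchie [8] constructed the infinite-volume process and described how to bound its density by listing local orderings of the arrival times.

In this work we answer Wang's question for lattice models. We prove that the series gives upper and lower bounds on $\theta(t)$, and that the bounds converge geometrically, uniformly for $0\le t\le\infty$. We then evaluate them for the four models. We know of no earlier proved intervals of comparable width.

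Two of our tools are borrowed. Bounding a probability from moments by polynomials with pairs of consecutive integer zeros is the method of Prékopa [9]. Obtaining such polynomials by rounding the zeros of a discrete orthogonal polynomial is an idea of Peled, Yadin and Yehudayoff [10]. The new point is that the RSA series poses a moment problem of this kind.

## II. Models

We consider monomers with nearest-neighbor (NN) exclusion, and dimers, on the square lattice (coordination number $z=4$) and the hexagonal lattice ($z=3$). A *position* is a site for monomers and a bond for dimers. Let $D(x)$ consist of the position $x$ and the at most $\Delta$ positions in conflict with it. The lattice starts empty. Attempts arrive at unit rate at each position, and an attempt at $x$ succeeds if all of $D(x)$ is unoccupied.

Let $P(S,t)$ be the probability that no position of the finite set $S$ is occupied at time $t$. Let $S_0$ be the set of positions covering the origin, that is, one site or $z$ bonds. Then $\theta(t)=1-P(S_0,t)$.

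Only the first attempt at each position matters. The fate of $x$ is decided by the positions reached from $x$ along paths of conflicting positions whose first-attempt times decrease. Such a path of $\ell$ steps exists with probability at most $\Delta^\ell/(\ell+1)!$. Hence the infinite process is well defined [8]. Moreover, the probability $P_\Lambda(S,t)$ for the process on a finite set $\Lambda$ of positions tends to $P(S,t)$ as $\Lambda$ grows, uniformly in $0\le t\le\infty$.

Call a sequence $(x_1,\dots,x_n)$ *admissible* if $x_i\in S_{i-1}$ for every $i$, where $S_i=S_{i-1}\cup D(x_i)$. Let $c_n$ be the number of admissible sequences of length $n$, with $c_0=1$. The time series is [3,6]

$$
P(S_0,t)=\sum_{n\ge0}c_n\frac{(-t)^n}{n!}. \tag{1}
$$

We denote its radius of convergence by $t_c$. The values of $c_n$ published in Ref. [5] are listed in Table I. They are our only numerical input.

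## III. Moment representation

**Theorem 1.** *There is a random variable $K\in\{0,1,2,\dots\}$, with $p_k=\Pr(K=k)$, such that*

$$
\theta(t)=\sum_{k\ge1}p_k\,(1-e^{-kt})\quad(0\le t\le\infty),\qquad c_n=\mathbb E\,K^n. \tag{2}
$$

*In particular, $\theta_\infty=\Pr(K\ge1)$. Furthermore, $\mathbb E\,R^K<\infty$ for $1<R<e^{t_c}$, and*

$$
e^{t_c}\ge\frac{z-1}{z-2}. \tag{3}
$$

*Proof.* We first work on a finite set $\Lambda\supset S_0$, with each $D(x)$ restricted to $\Lambda$. The rate equation is

$$
-\frac{d}{dt}P_\Lambda(S,t)=\sum_{x\in S}P_\Lambda(S\cup D(x),t).
$$

Iterating it gives

$$
\Big(-\frac{d}{dt}\Big)^nP_\Lambda(S_0,t)=\sum_{(x_1,\dots,x_n)}P_\Lambda(S_n,t)\ge0, \tag{4}
$$

where the sum is over admissible sequences in $\Lambda$. Thus $P_\Lambda(S_0,t)$ is completely monotone. By Bernstein's theorem [11], it is the Laplace transform of a probability measure on $[0,\infty)$.

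It is also a polynomial in $v=e^{-t}$. Indeed, each position has been attempted by time $t$ independently with probability $1-v$, and given the set of attempted positions, the order of their first attempts is uniform. By uniqueness of Laplace transforms,

$$
P_\Lambda(S_0,t)=\sum_k p_k^\Lambda v^k,\qquad p_k^\Lambda\ge0 .
$$

Setting $t=0$ in (4) shows that $\sum_kk^np_k^\Lambda\le c_n$, with equality once $\Lambda$ is large enough.

Now let $\Lambda$ grow. The generating functions converge on $0\le v\le1$, so $p_k^\Lambda\to p_k$ for each $k$, by the continuity theorem for generating functions [11]. The moments of order $n+1$ are bounded uniformly in $\Lambda$, so those of order $n$ converge, including the total mass. This proves (2). Since all terms are nonnegative, $\mathbb E\,e^{sK}=\sum_nc_ns^n/n!$ for $s\ge0$, and this is finite for $s<t_c$.

To prove (3), let $e_j$ count the admissible sequences of $j$ *distinct* positions. (For monomers these are the coefficients of Baram and Kutasov [2].) Repeating an earlier entry is always allowed and does not change $S_i$. Hence $c_n=\sum_j\left\{{n\atop j}\right\}e_j$, where the braces denote Stirling numbers of the second kind. Comparison with (2) gives

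$$
e_j=\mathbb E\,[K(K-1)\cdots(K-j+1)] .
$$

For monomers, every new entry after the first has a neighbor already in the current set. For dimers, every entry has an end whose bonds are all in the current set. In both cases $|S_i|\le z+i(z-1)$, and $i$ of these positions have been used. Therefore $e_j\le\prod_{i=0}^{j-1}[z+i(z-2)]$, and for $0\le u<1/(z-2)$,

$$
\mathbb E\,(1+u)^K=\sum_je_j\frac{u^j}{j!}\le[1-(z-2)u]^{-z/(z-2)}<\infty .
$$

This gives (3). ∎

Only (3) uses the particular models. For any exclusion rule with bounded $\Delta$, the same proof applies with $c_n\le\prod_{i<n}(|S_0|+i\Delta)$, so that $t_c\ge1/\Delta$. Theorems 2 and 3 below also hold in this generality.

## IV. Bounding algorithm

Choose a list $A=(r_1,\dots,r_m)$ of positive integers, which we call nodes. Repetitions are allowed. We say that $A$ is *paired* if it splits into pairs $(r,r+1)$, with one extra node equal to $1$ when $m$ is odd. Put

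$$
Q_A(k)=\prod_{i=1}^m\Big(1-\frac{k}{r_i}\Big).
$$

Since $(k-r)(k-r-1)\ge0$ at every integer, a paired list satisfies

$$
(-1)^mQ_A(k)\ge0,\qquad k=1,2,\dots \tag{5}
$$

From $c_1,\dots,c_m$ we form the difference table

$$
T^{(0)}_n=c_n,\qquad T^{(i)}_n=T^{(i-1)}_n-r_i\,T^{(i-1)}_{n-1}\quad(i<n\le m), \tag{6}
$$

and keep its leading entries $d_i=T^{(i)}_{i+1}$. By (2) and induction on $i$,

$$
d_i=\mathbb E\,[K(K-r_1)\cdots(K-r_i)] . \tag{7}
$$

Let $f_t(k)=\int_0^te^{-ks}\,ds$, and write $f_t[\,\cdots]$ for its divided differences in $k$. Our approximant is

$$
\theta_A(t)=\sum_{i=0}^{m-1}f_t[r_1,\dots,r_{i+1}]\;d_i . \tag{8}
$$

At jamming, $f_\infty(k)=1/k$ and the approximant is a rational number:

$$
\theta_A(\infty)=\sum_{i=0}^{m-1}\frac{(-1)^i\,d_i}{r_1\cdots r_{i+1}}=\frac{N_A}{r_1\cdots r_m},\qquad N_A\in\mathbb Z. \tag{9}
$$

**Theorem 2.** *If $A$ is a paired list of length $m$, then for $0\le t\le\infty$,*

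$$
0\le(-1)^m\,[\theta(t)-\theta_A(t)]\le\varepsilon_A:=\sum_{k\ge1}p_k\,|Q_A(k)|,
$$

*with equality on the right at $t=\infty$. Consequently, if $A$ has even length and $B$ is a paired list of odd length, then*

$$
\theta_A(t)\le\theta(t)\le\theta_B(t),\qquad \theta_B(t)-\theta_A(t)\le\theta_B(\infty)-\theta_A(\infty).
$$

*Proof.* By (2), $\theta(t)=\sum_{k\ge1}p_k\,kf_t(k)$. By (7), the approximant (8) is the same sum with $f_t$ replaced by its Newton interpolation polynomial at the nodes. The interpolation remainder is $f_t[r_1,\dots,r_m,k]\prod_i(k-r_i)$. Hence

$$
\theta(t)-\theta_A(t)=\sum_{k\ge1}p_k\,\lambda_t(k)\,Q_A(k),\qquad \lambda_t(k)=(-1)^m\,k\,r_1\cdots r_m\,f_t[r_1,\dots,r_m,k].
$$

The $m$th derivative of $e^{-ks}$ with respect to $k$ has sign $(-1)^m$. By the mean value theorem, so does its divided difference of order $m$. Integrating over $s$, we see that $\lambda_t(k)$ is nonnegative and increases with $t$. For $f_\infty(k)=1/k$ the divided difference equals $(-1)^m/(k\,r_1\cdots r_m)$, so $\lambda_\infty(k)=1$. The assertions now follow from (5). ∎

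The gap between the bounds is therefore largest at jamming, where (9) gives it exactly. We next show that it can be made geometrically small.

**Theorem 3.** *Let $1<R<e^{t_c}$. For every $m\ge2$ there is a paired list $A$ of length $m$, depending only on $m$ and $R$, such that*

$$
\varepsilon_A\le C\,m^{12}R^{-m},
$$

*where $C$ does not depend on $m$.*

*Proof.* By Theorem 1, $kp_k\le MR^{-k}$ for some constant $M$. Put $q=R^{-2}$ and $n=\lfloor m/2\rfloor$. The Meixner polynomials $\mathcal M_n(x)={}_2F_1(-n,-x;1;1-1/q)$ are orthogonal on $x=0,1,2,\dots$ with weight $q^x$, and [12]

$$
\sum_{x\ge0}q^x\mathcal M_n(x)^2=\frac{q^{-n}}{1-q}.
$$

The binomial theorem gives $\mathcal M_n(-1)=q^{-n}$. Thus $G(y)=q^n\mathcal M_n(y/2-1)$ satisfies $G(0)=1$ and

$$
\sum_{y=2,4,\dots}R^{-y}G(y)^2=\frac{R^{-2n}}{R^2-1}. \tag{10}
$$

As an orthogonal polynomial on $\{2,4,\dots\}$, $G$ has simple real zeros $2<y_1<\dots<y_n$. An even integer lies strictly between any two consecutive zeros. Otherwise $G(y)^2/[(y-y_i)(y-y_{i+1})]$ would be nonnegative on the support, whereas its weighted sum vanishes by orthogonality. In particular, $y_i>2i$.

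Let $h_i$ be an even integer nearest to $y_i$, so that $h_i\ge2i$. Take the $n$ pairs $(h_i-1,h_i)$, and add the node $1$ if $m$ is odd. The pairs contribute the factor

$$
Q(k)=\prod_{i=1}^n\frac{(k-h_i)(k-h_i+1)}{h_i(h_i-1)},
$$

and $|Q_A(k)|\le kQ(k)$ for all integers $k\ge1$.

We compare $Q$ with $G^2$. Write

$$
b=\prod_{j=1}^n\Big(1+\frac2j\Big)=\frac{(n+1)(n+2)}2\le m^2 .
$$

Fix $k\ge1$, and let $y$ be the even member of $\{k,k+1\}$. If $y$ is one of the $h_i$, then $Q(k)=0$. Otherwise $|y-y_i|\ge1$ for all $i$. By the separation of the zeros, the $j$th zero on either side of $y$ is then at distance at least $\max(1,2j-2)\ge j$.

Both $|k-h_i|$ and $|k-h_i+1|$ are at most $|y-y_i|+2$. The numerator of $Q(k)$ is therefore at most

$$
\prod_i(y-y_i)^2\Big(1+\frac2{|y-y_i|}\Big)^2\le b^4\prod_i(y-y_i)^2 .
$$

Also $y_i/(h_i-1)\le1+2/(h_i-1)\le1+2/i$, so the denominator is at least $b^{-2}\prod_iy_i^2$. In all cases, $Q(k)\le b^6G(y)^2$.

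Each even $y$ arises from $k=y$ and from $k=y-1$. Using (10),

$$
\varepsilon_A\le Mb^6(1+R)\sum_{y=2,4,\dots}R^{-y}G(y)^2=\frac{Mb^6R^{-2n}}{R-1}\le\frac{MR}{R-1}\,m^{12}R^{-m}.
$$

This proves the theorem. ∎

Applying Theorem 3 to lengths $m$ and $m-1$, we see that $m$ coefficients determine the whole curve $\theta(t)$ to within $e^{-t_cm+o(m)}$. By (3), the gap is at most $2^{-m+o(m)}$ on the hexagonal lattice and $(2/3)^{m-o(m)}$ on the square lattice.

The exponent cannot be improved in general. Let $w_k$ be the Taylor coefficients of

$$
W(v)=\Big(\frac{1-v}{1-v/R^2}\Big)^{m+1}.
$$

Since $|W|=R^{m+1}$ on $|v|=R$, we have $|w_k|\le R^{m+1-k}$. Also $w_0=1$, and the zero at $v=1$ gives $\sum_kk^nw_k=0$ for $0\le n\le m$. Suppose that $p_k\ge aR^{-k}$ for all $k$. Then $p_k\pm aR^{-m-1}w_k$ are two probability distributions with the same first $m$ moments, and their masses at zero differ by $2aR^{-m-1}$. No argument using only (2) and $c_1,\dots,c_m$ can give a smaller gap.

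This situation occurs with $R=e^{t_c}$ for monomers on the Bethe lattice with $z=4$. There $e_j=2^{j-1}j!$ for $j\ge1$, so $p_0=\frac23$ and $p_k=\frac16(\frac23)^k$ for $k\ge1$.

## V. Analysis of series

Theorem 2 holds for every paired list, so the choice of nodes affects only the width of the interval. For each model we use one list with as many nodes as there are known coefficients, and one with a node fewer. The small nodes are consecutive, and the remaining pairs lie near estimated Gaussian quadrature nodes for the distribution of $K$. We do not claim that these choices are optimal.

Table II gives the lists and the exact integers $N_A$ of Eq. (9). They follow from Table I by the recursion (6), and do not depend on the order of the nodes. Table III displays the leading entries $d_i$ for the hexagonal monomer model. Dividing by the products of the nodes and rounding outward, we obtain the following.

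**Theorem 4.** *With the coefficients of Ref. [5], the jamming coverages lie in these intervals.*

| Model | Proved interval | Padé estimate [5] |
|---|---|---|
| Monomers, square | $0.364101<\theta_\infty<0.364151$ | 0.3641323(1) |
| Dimers, square | $0.9050<\theta_\infty<0.9103$ | 0.906823(2) |
| Monomers, hexagonal | $0.37913935<\theta_\infty<0.37913972$ | 0.37913944(1) |
| Dimers, hexagonal | $0.878924<\theta_\infty<0.878954$ | 0.8789329(1) |

*With the same lists, Eq. (8) encloses $\theta(t)$ at every time. The gaps are less than $4.9\times10^{-5}$, $5.3\times10^{-3}$, $3.7\times10^{-7}$ and $2.9\times10^{-5}$, respectively.*

All four Padé estimates lie in the proved intervals. For hexagonal monomers, the six decimals $0.379139$ are now established. For square-lattice monomers, the interval is comparable in width to the uncertainty of the simulation value $0.36413(1)$ [13]. For hexagonal dimers, the earlier estimate $0.87889$ of Nord and Evans [14] is excluded: it is too low by more than $3\times10^{-5}$. The interval for square-lattice dimers is the widest, as that series is the shortest and grows the fastest.

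Our intervals are wider than the heuristic error bars of Ref. [5], so we neither confirm nor contradict the last digits quoted there. We have not recomputed the series. Gan and Wang note a small disagreement with Ref. [4] at order 18 for square-lattice monomers, and we have used their values.

## VI. Conclusions

The coverage of lattice RSA is a mixture of the functions $1-e^{-kt}$ with integer rates $k$, and the series coefficients are the moments of the mixing distribution. This turns the time series into a geometrically convergent algorithm with a computable error bound, valid from the empty lattice to jamming. For the four models of Gan and Wang it gives proved intervals for the whole curve $\theta(t)$, the narrowest of width below $4\times10^{-7}$. Any further coefficients can be inserted directly into Eq. (6). Whether the transformed Padé approximants of Ref. [5] themselves converge remains open.

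---

**Table I.** The coefficients $c_n$ of Eq. (1), from Ref. [5].

| $n$ | Monomers, square | Dimers, square | Monomers, hexagonal | Dimers, hexagonal |
|--:|--:|--:|--:|--:|
| 1 | 1 | 4 | 1 | 3 |
| 2 | 5 | 28 | 4 | 15 |
| 3 | 37 | 268 | 22 | 99 |
| 4 | 349 | 3212 | 154 | 807 |
| 5 | 3925 | 45868 | 1306 | 7803 |
| 6 | 50845 | 756364 | 12946 | 87039 |
| 7 | 742165 | 14094572 | 146026 | 1097139 |
| 8 | 12017245 | 292140492 | 1837666 | 15383607 |
| 9 | 213321717 | 6653993260 | 25429018 | 237018699 |
| 10 | 4113044061 | 164952149516 | 382667218 | 3973893519 |
| 11 | 85493084853 | 4416119044972 | 6208467946 | 71934898755 |
| 12 | 1903886785277 | 126863203272268 | 107847476914 | 1396766151303 |
| 13 | 45187885535477 | 3889473277203116 | 1994552336218 | 28932596959515 |
| 14 | 1137973688508989 | 126677386324657804 | 39089479606162 | 636355373676831 |
| 15 | 30289520203949205 | 4365431744153008620 | 808620801445066 | 14801609728262739 |
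| 16 | 849248887429012733 | 158621692698054953164 | 17597107973050354 | 362819105840203479 |
| 17 | 25007259870924817749 | 6058617368871081964076 | 401684435661166234 | 9343388660601611115 |
| 18 | 771322713104711008093 | 242593022530588935132428 | 9593278364964882706 | 252096661713936722415 |
| 19 | 24860884250598911650645 | | 239168310954693706954 | 7109230409530804525155 |
| 20 | 835568036857675195155997 | | 6211745800773276251122 | 209085655917886138504551 |
| 21 | 29227671255970830546587445 | | 167765099068145498846842 | 6400562190944268227677947 |
| 22 | | | 4703750163644209363257538 | 203577552403910264228987775 |
| 23 | | | 136703709388456354551539146 | |
| 24 | | | 4112464853135639607791658706 | |

**Table II.** Paired lists and the exact values of Eq. (9). The notation $a$–$b$ stands for all integers from $a$ to $b$. Even $m$ gives a lower bound and odd $m$ an upper bound.

| Model | $m$ | Nodes | $N_A$ | $r_1\cdots r_m$ |
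|---|--:|---|--:|--:|
| Monomers, square | 20 | 1–4, 6–7, 9–10, 13–14, 18–19, 24–25, 31–32, 40–41, 52–53 | 5531066998559517280864 | 15191005445265162240000 |
| | 21 | 1–5, 7–8, 11–12, 15–16, 20–21, 26–27, 34–35, 43–44, 55–56 | 158504013933428033688128 | 435270925107796377600000 |
| Dimers, square | 18 | 1–2, 4–5, 7–8, 12–13, 18–19, 25–26, 34–35, 46–47, 61–62 | 684048716304005328896 | 755851109502827520000 |
| | 17 | 1–3, 5–6, 10–11, 15–16, 22–23, 31–32, 43–44, 58–59 | 14056546284819169280 | 15443287559479296000 |
| Monomers, hexagonal | 24 | 1–8, 10–11, 13–14, 17–18, 21–22, 26–27, 32–33, 39–40, 49–50 | 122585350571070406198314336 | 323325316717863351091200000 |
| | 23 | 1–9, 11–12, 15–16, 19–20, 24–25, 30–31, 37–38, 47–48 | 2931498650613437905851264 | 7731974576290922496000000 |
| Dimers, hexagonal | 22 | 1–6, 8–9, 11–12, 15–16, 20–21, 25–26, 32–33, 40–41, 51–52 | 1809863806296744439498176 | 2059178991726624768000000 |
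| | 21 | 1–7, 9–10, 13–14, 18–19, 23–24, 30–31, 38–39, 48–49 | 44406233690523754154304 | 50521715308246081536000 |

**Table III.** Leading entries of the difference table (6) for monomers on the hexagonal lattice. Both lists are ordered to begin with $1,2,\dots,8,11$, and they share the entries $d_0,\dots,d_8=1,\ 3,\ 12,\ 60,\ 360,\ 2472,\ 18912,\ 158544,\ 1437552$. The recursion $N_0=0$, $N_{i+1}=r_{i+1}N_i+(-1)^id_i$ ends at $N_m=N_A$.

| $i$ | $r_{i+1}$ (lower) | $d_i$ (lower) | $r_{i+1}$ (upper) | $d_i$ (upper) |
|--:|--:|--:|--:|--:|
| 9 | 10 | 11094576 | 9 | 11094576 |
| 10 | 13 | 119469120 | 12 | 130563696 |
| 11 | 14 | 1106146320 | 15 | 1322895408 |
| 12 | 17 | 11200050432 | 16 | 11700327792 |
| 13 | 18 | 99589722384 | 19 | 115820113488 |
| 14 | 21 | 995472682608 | 20 | 1014631861248 |
| 15 | 22 | 8848719039888 | 24 | 10101979807056 |
| 16 | 26 | 89463918853632 | 25 | 79784853609216 |
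| 17 | 27 | 722099293372608 | 30 | 754383191204160 |
| 18 | 32 | 6958385251156896 | 31 | 4915805345168160 |
| 19 | 33 | 46700963683809888 | 37 | 42776632427062848 |
| 20 | 39 | 414725319655463616 | 38 | 203459123409879168 |
| 21 | 40 | 2055168583265233392 | 47 | 1688859039490051824 |
| 22 | 49 | 17345626642715913168 | 48 | 373564281289222272 |
| 23 | 50 | 6011392060019885664 | | |
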